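\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\interval}[1]{\llbracket #1\rrbracket}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\tbx}{\mathtt{t}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Slash homologies of the simplex from a Jordan basis]{Slash homologies of the simplex from an explicit Jordan basis}
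\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C30}
\keywords{Symmetric group, $p$-complex, slash homology, Jordan basis, $p$-standard tableau}

\begin{abstract}
In characteristic $p$, the unsigned boundary map turns the subsets of an $n$-set into a $p$-complex of representations of the symmetric group. Chan and Wong identified its slash homology groups with two-row irreducible representations, and found bases of them indexed by $p$-standard tableaux. We give a short, self-contained proof of both results. We write down a Jordan basis for the boundary map, verify it by looking at leading monomials, and recognise the irreducible representations by taking complements of subsets.
\end{abstract}

\maketitle

\section{Introduction}

Mayer \cite{May} studied the variant of a chain complex in which the rule $\partial^2=0$ is replaced by $\partial^p=0$; such an object is called a \emph{$p$-complex}. Khovanov and Qi \cite{KQ} attached to it the \emph{slash} and \emph{backslash homology groups} $H_k^{/a}$ and $H_k^{\backslash a}$, for $k\in\Z$ and $0\le a\le p-2$. These record the Jordan blocks of $\partial$ of size less than $p$; the definitions are recalled in Section \ref{sec:pcpx}.

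Our subject is the $p$-complex of a simplex. Let $\F$ be a field of characteristic $p>0$ and let $\Omega_k$ be the set of $k$-subsets of $\{1,\ldots,n\}$. Sending a subset to the sum of its subsets with one element fewer defines a $p$-complex
\[
\F\Omega_\bullet=\big(\F\Omega_n\xrightarrow{\varphi}\F\Omega_{n-1}\xrightarrow{\varphi}\cdots\xrightarrow{\varphi}\F\Omega_0\big)
\]
of permutation modules for the symmetric group $\Sn$. Its Mayer homology was investigated by Mnukhin and Siemons \cite{MS} and by Bell, Jones and Siemons \cite{BJS}. Its slash homology is given by the main theorem of Chan and Wong \cite[Theorem 3.7]{CW}, in which $D^{(n-k,k)}$ is the irreducible quotient of the Specht module $S^{(n-k,k)}$.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $n\ge1$. The total slash homology and the total backslash homology of $\F\Omega_\bullet$ vanish when $p=2$. When $p\ne2$ they are non-zero, and each is isomorphic, as a $p$-complex of $\F\Sn$-modules, to
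\[
\bigoplus_{\substack{k\ge0\\ 0\le n-2k\le p-2}}\big(\underbrace{D^{(n-k,k)}\isoto D^{(n-k,k)}\isoto\cdots\isoto D^{(n-k,k)}}_{\text{degrees }n-k,\;n-k-1,\;\ldots,\;k}\big).
\]
The term of the $k$-th summand in degree $j$ is $H_j^{/j-k}\cong H_j^{\backslash n-k-j}$.
\end{theorem*}

Their second theorem \cite[Theorem 5.3]{CW} selects a basis of each of these modules from among the polytabloids $\bfe_\tbx$.

\begin{theorem*}[Theorem \ref{thm:basis}]
Let $p\ne2$, $k\ge0$ and $0\le n-2k\le p-2$. The cosets $\bfe_\tbx+\rad S^{(n-k,k)}$, with $\tbx$ a $p$-standard tableau of shape $(n-k,k)$, form a basis of $D^{(n-k,k)}$.
\end{theorem*}

In \cite{CW}, the first theorem is deduced from the vanishing, irreducibility and comparison results in \cite[Theorems 3.2, 6.5 and Lemmas 6.6--6.8]{BJS}. The second needs in addition a straightening algorithm and the known value of $\dim D^{(n-k,k)}$ \cite{Kl,Mat}. Other approaches to these modules go through tilting modules and Schur--Weyl duality \cite{Erd,Mat}, or through the submodule structure of two-row Specht modules \cite{Ker}.

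The proof given here uses only linear algebra and assumes none of these results. Read a subset $\omega$ as a walk that starts at height $1$, and stop the walk if it reaches $0$ or $p$. If its final height $\ell(\omega)$ is positive, a product formula gives a Jordan chain of length $\ell(\omega)$ whose last vector has leading term a multiple of $\omega$. The chains are therefore independent. Their lengths add up to $2^n$, so they form a basis. The chains of length less than $p$ end in multiples of the $p$-standard polytabloids, which gives bases of all the homology groups at once. A short duality argument then shows that these groups are the modules $D^{(n-k,k)}$.

Several ingredients have precedents. The sizes of the Jordan blocks follow from the classical rule for tensoring with a block of size two \cite{Gr,HM}, which is what our walks encode. In characteristic zero, Srinivasan \cite{Sri} builds a Jordan basis recursively, and Jonsson Kling et al.\ \cite{JK} combine leading monomials with a lattice path count to study powers of the adjoint of $\varphi$. The vectors at the top of our chains are generalised polytabloids in the sense of James \cite[Chapter 17]{Jam}. Their images under $\varphi$ and its multistep versions are used by Jolliffe \cite{Jol} and in \cite[Lemma 5.12]{CW}. Verifying a Jordan basis through its last vectors and a dimension count is a standard device, used for instance by Korhonen \cite[Section 3]{Kor}; for duality by complements, see Wildon \cite[Section 3]{Wil}. What we add is the choice of chains by stopped walks, and the resulting proof of the two theorems.

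\subsection*{Structure}
Section \ref{sec:pcpx} explains how to read off homologies from a Jordan basis. Section \ref{sec:tab} sets up polytabloids and walks. The Jordan basis is constructed in Section \ref{sec:jordan}, and both theorems are proved in Section \ref{sec:proof}.

\subsection*{Convention and notation}
Throughout, $\F$ has prime characteristic $p$ and $n\ge1$. Vector spaces other than the polynomial ring are finite-dimensional. As in \cite{CW}, groups and maps act on the right. We write $\interval{a,b}=\{i\in\Z\mid a\le i\le b\}$ and $\interval{b}=\interval{1,b}$. For a homogeneous map $f$, the degree $k$ components of its kernel and image are denoted by $\Ker_k f$ and $\Image_k f$.

\section{Homologies of $p$-complexes with a basis of strings}\label{sec:pcpx}

Let $C_\bullet$ be a $p$-complex, that is, a graded vector space with an endomorphism $\partial$ of degree $-1$ such that $\partial^p=0$.

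\begin{definition}
For $k\in\Z$ and $a\in\interval{0,p-2}$, put
\[
H_k^{/a}:=\frac{\Ker_k\partial^{a+1}}{\Image_k\partial^{p-a-1}+\Ker_k\partial^a}
\qquad\text{and}\qquad
H_k^{\backslash a}:=\frac{\Image_k\partial^a\cap\Ker_k\partial^{p-a-1}}{\Image_k\partial^{a+1}}.
\]
For other values of $a$ these groups are taken to be zero. The maps $H_k^{/a}\to H_{k-1}^{/a-1}$ and $H_k^{\backslash a}\to H_{k-1}^{\backslash a+1}$ induced by $\partial$ make
\[
H_k^{/}:=\bigoplus_a H_{k+a}^{/a}\qquad\text{and}\qquad H_k^{\backslash}:=\bigoplus_a H_{k-a}^{\backslash a}
\]
into $p$-complexes. Summing over $k$ gives the \emph{total slash homology} and the \emph{total backslash homology}.
\end{definition}

If a group acts on $C_\bullet$, preserving degrees and commuting with $\partial$, then it acts on these subquotients, and the induced maps are module homomorphisms.

A \emph{string of length $\ell$}, or Jordan chain, is a sequence $w,w\partial,\ldots,w\partial^{\ell-1}$ of non-zero homogeneous vectors with $w\partial^\ell=0$. We call $w$ its \emph{top} and $w\partial^{\ell-1}$ its \emph{bottom}. Necessarily $\ell\le p$, and the string is called \emph{short} if $\ell<p$.

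\begin{lemma}\label{lem:strings}
Take a family of strings whose bottoms are linearly independent and whose lengths add up to $\dim C_\bullet$.
\begin{enumerate}
\item The terms of the strings form a basis of $C_\bullet$.
\item Let $a\in\interval{0,p-2}$, and let $w$ run over the tops of those strings whose length $\ell$ satisfies $a<\ell<p$. The classes of the vectors $w\partial^{\ell-1-a}$ form a basis of $\bigoplus_kH_k^{/a}$, and the classes of the vectors $w\partial^a$ form a basis of $\bigoplus_kH_k^{\backslash a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a non-trivial linear relation among the terms, let $d$ be the greatest distance from a term occurring in it to the bottom of its string. Applying $\partial^d$ leaves a non-trivial relation among the bottoms, which is impossible. So the terms are independent, and there are $\dim C_\bullet$ of them.

(2) By (1), we may assume that there is a single string. Let $W_j$ be the span of the $w\partial^i$ with $i\ge\max(j,0)$. Then $\Image\partial^b=W_b$ and $\Ker\partial^b=W_{\ell-b}$, so the two spaces in question are
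\[
W_{\ell-1-a}/(W_{p-1-a}+W_{\ell-a})\qquad\text{and}\qquad(W_a\cap W_{a+1+\ell-p})/W_{a+1}.
\]
Both vanish if $\ell=p$. If $\ell<p$, they are $W_{\ell-1-a}/W_{\ell-a}$ and $W_a/W_{a+1}$. These vanish for $a\ge\ell$, and for $a<\ell$ they are one-dimensional and spanned by the stated classes.
\end{proof}

\section{Tableaux combinatorics and stopped walks}\label{sec:tab}

\subsection{Polytabloids as polynomials}
Identify $\omega\subseteq\interval{n}$ with the monomial $x_\omega:=\prod_{i\in\omega}x_i$. Then $\F\Omega_\bullet$ is the subspace of $\F[x_1,\ldots,x_n]$ spanned by the squarefree monomials, and $\varphi$ is the restriction of the derivation $\sum_i\partial/\partial x_i$. For $G\subseteq\interval{n}$ we have
\begin{equation}\label{eq:power}
x_G\varphi^a=a!\sum_{G'\subseteq G,\ |G'|=|G|-a}x_{G'},
\end{equation}
and in particular $\varphi^p=0$.

A \emph{tableau} $\tbx$ of shape $(s,r)$, where $s\ge r\ge0$ and $r+s\le n$, is an arrangement of $\interval{r+s}$ in a first row $\tbx_{1,1},\ldots,\tbx_{1,s}$ and a second row $\tbx_{2,1},\ldots,\tbx_{2,r}$. It is \emph{standard} if both rows increase and $\tbx_{1,j}<\tbx_{2,j}$ for all $j\in\interval{r}$. Its \emph{polytabloid} and its \emph{overhang} are
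\[
\bfe_\tbx:=\prod_{j=1}^r\big(x_{\tbx_{2,j}}-x_{\tbx_{1,j}}\big)\qquad\text{and}\qquad F_\tbx:=\{\tbx_{1,r+1},\ldots,\tbx_{1,s}\}.
\]
The derivation $\varphi$ kills every difference $x_i-x_j$. Hence
\begin{equation}\label{eq:leibniz}
\bfe_\tbx\varphi=0\qquad\text{and}\qquad(\bfe_\tbx\, x_G)\varphi^a=\bfe_\tbx\cdot(x_G\varphi^a).
\end{equation}

Give $\F\Omega_\bullet$ the bilinear form $\langle\,,\rangle$ for which the $x_\omega$ are orthonormal. For $0\le k\le n/2$, the \emph{Specht module} $S=S^{(n-k,k)}\subseteq\F\Omega_k$ is spanned by the polytabloids of all tableaux of shape $(n-k,k)$, and by definition \cite[11.2]{Jam}
\[
D^{(n-k,k)}:=S/(S\cap S^\perp).
\]
The next lemma is due to James \cite[4.8, 4.9]{Jam}. We include his proof, which is brief for two rows.

\begin{lemma}\label{lem:James}
If $D^{(n-k,k)}\ne0$, then it is irreducible and $S\cap S^\perp=\rad S$.
\end{lemma}

\begin{proof}
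For $\tbx$ of shape $(n-k,k)$, put $\kappa_\tbx:=\prod_{j=1}^k\big(1-(\tbx_{1,j},\tbx_{2,j})\big)\in\F\Sn$. Then $x_\omega\kappa_\tbx=\langle x_\omega,\bfe_\tbx\rangle\bfe_\tbx$ for all $\omega\in\Omega_k$. Indeed, both sides vanish unless $\omega$ has exactly one element in each of the first $k$ columns, and in that case both equal $(-1)^i\bfe_\tbx$, where $i$ of these elements lie in the first row. So a submodule of $S$ that is not contained in $S^\perp$ contains one polytabloid, and therefore all of them. Thus every proper submodule of $S$ lies in the submodule $S\cap S^\perp$.
\end{proof}

\subsection{Stopped walks}
We use Kleshchev's notion of $p$-standard tableau \cite{Kl}, in the form given in \cite[Definition 5.1]{CW}.

\begin{definition}
A standard tableau $\tbx$ of shape $(n-k,k)$ is \emph{$p$-standard} if $n-2k\le p-2$ and $\tbx_{2,j}<\tbx_{1,j+p-2}$ for all $j\in\interval{n-k-p+2}$.
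\end{definition}

\begin{definition}
The \emph{walk} of $\omega\subseteq\interval{n}$ starts at height $h_0=1$, and its $i$-th step goes down by one if $i\in\omega$ and up by one otherwise. Thus $h_i=1+i-2|\omega\cap\interval{i}|$. Let $\tau(\omega)$ be the least $i$ with $h_i\in\{0,p\}$, or $n$ if there is no such $i$, and put
\[
\ell(\omega):=h_{\tau(\omega)}\in\interval{0,p}.
\]
\end{definition}

\begin{lemma}\label{lem:walks}
The following hold.
\begin{enumerate}
\item $\sum_{\omega\subseteq\interval{n}}\ell(\omega)=2^n$.
\item The $k$-subsets $\omega$ with $0<\ell(\omega)<p$ are exactly the second rows of the $p$-standard tableaux of shape $(n-k,k)$. For these, $\tau(\omega)=n$ and $\ell(\omega)=n-2k+1$.
\item Such a subset exists if and only if $p\ne2$, $k\ge0$ and $n-2k\in\interval{0,p-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The empty walk has $\ell=1$. Extend a walk with value $\ell$ by one step, in both possible ways. If it has already reached $0$ or $p$, both extensions have value $\ell$; otherwise they have values $\ell+1$ and $\ell-1$. So each step doubles the sum.

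(2) We have $0<\ell(\omega)<p$ exactly when all heights lie in $\interval{p-1}$, and then $\tau(\omega)=n$ and $h_n=n-2k+1$. List the times of the up steps in a first row and those of the down steps in a second row, both in increasing order. All heights are positive if and only if, for each $j$, the $j$-th down step (when there is one) is preceded by at least $j$ up steps. This says that the two rows form a standard tableau. All heights are less than $p$ if and only if, for each $j\ge1$, the $(j+p-2)$-th up step (when there is one) is preceded by at least $j$ down steps. This is the remaining condition for being $p$-standard.

(3) If $p=2$, then $h_1\in\{0,p\}$ for every walk. The conditions on $k$ are necessary by (2). If they hold and $p>2$, take $\omega=\{2,4,\ldots,2k\}$: its walk alternates between $1$ and $2$, and then climbs to $n-2k+1<p$.
\end{proof}

\section{Basis of the $p$-complex}\label{sec:jordan}

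\begin{definition}\label{def:w}
Let $\omega\subseteq\interval{n}$ have $\ell(\omega)>0$, and write $\tau=\tau(\omega)$. Let $\tbx$ be the tableau with first row $\interval{\tau}\setminus\omega$ and second row $\interval{\tau}\cap\omega$, both increasing. Define
\[
w_\omega:=\bfe_\tbx\,x_G,\qquad\text{where }G:=F_\tbx\cup(\omega\setminus\interval{\tau}).
\]
\end{definition}

The heights up to time $\tau$ are positive, so $\tbx$ is a standard tableau, and $|F_\tbx|=h_\tau-1=\ell(\omega)-1$. No variable of $x_G$ occurs in $\bfe_\tbx$, so $w_\omega$ is a homogeneous element of $\F\Omega_\bullet$.

\begin{proposition}\label{prop:jordan}
Each $w_\omega$ is the top of a string of length $\ell(\omega)$, and these strings satisfy the hypotheses of Lemma \ref{lem:strings}. The short ones are indexed by the $p$-standard tableaux with $n$ entries. The string of such a tableau $\tbx$ of shape $(n-k,k)$ has
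\[
\text{length }n-2k+1,\qquad\text{top }\bfe_\tbx\,x_{F_\tbx}\in\F\Omega_{n-k},\qquad\text{bottom }(n-2k)!\,\bfe_\tbx\in\F\Omega_k.
\]
\end{proposition}

\begin{proof}
Keep the notation of Definition \ref{def:w}, and write $\ell=\ell(\omega)$. First, $w_\omega\varphi^\ell=0$. This is clear if $\ell=p$. If $\ell<p$, then $\tau=n$, so $G=F_\tbx$ has only $\ell-1$ elements, and \eqref{eq:leibniz} applies.

Next, \eqref{eq:power} and \eqref{eq:leibniz} give
\begin{equation}\label{eq:bottom}
w_\omega\varphi^{\ell-1}=(\ell-1)!\;\bfe_\tbx\sum_{G'\subseteq G,\ |G'|=|G|-(\ell-1)}x_{G'},
\end{equation}
and $(\ell-1)!\ne0$ in $\F$. Order monomials lexicographically with $x_n>\cdots>x_1$. Since $\tbx$ is standard, the leading monomial of $\bfe_\tbx$ is $x_{\omega\cap\interval{\tau}}$. The $\ell-1$ smallest elements of $G$ are those of $F_\tbx$, so the leading monomial of the sum is $x_{\omega\setminus\interval{\tau}}$. Hence the leading monomial of \eqref{eq:bottom} is $x_\omega$.

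Thus $w_\omega$ is the top of a string of length $\ell(\omega)$. The bottoms of these strings have distinct leading monomials, so they are linearly independent. The lengths add up to $2^n=\dim\F\Omega_\bullet$ by Lemma \ref{lem:walks} (1). The description of the short strings follows from Lemma \ref{lem:walks} (2) and from \eqref{eq:bottom} with $G=F_\tbx$.
\end{proof}

\begin{example}
Take $n=p=3$. Three subsets have $\ell(\omega)>0$, and their strings are as follows.
\[
\begin{array}{c|c|l}
\omega&h_0,\ldots,h_{\tau(\omega)}&\text{string}\\ \hline
\emptyset&1,2,3&x_1x_2\mapsto x_1+x_2\mapsto2\\
\{3\}&1,2,3&x_1x_2x_3\mapsto x_1x_2+x_1x_3+x_2x_3\mapsto2(x_1+x_2+x_3)\\
\{2\}&1,2,1,2&(x_2-x_1)x_3\mapsto x_2-x_1
\end{array}
\]
The lengths add up to $8$. Only the last string is short, and it accounts for the homology $D^{(2,1)}\isoto D^{(2,1)}$ in degrees $2$ and $1$.
\end{example}

\section{Proof of the main theorems}\label{sec:proof}

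From now on, all homology groups are those of $\F\Omega_\bullet$. It remains to identify them as modules.

Let $v\mapsto v^c$ be the linear involution with $x_\omega^c=x_{\interval{n}\setminus\omega}$. It commutes with $\Sn$ and preserves $\langle\,,\rangle$. For a tableau $\tbx$ of shape $(n-k,k)$, taking complements exchanges the two variables in each factor of $\bfe_\tbx$ and supplies those of the overhang. So
\begin{equation}\label{eq:complement}
\bfe_\tbx^c=(-1)^k\,\bfe_\tbx\,x_{F_\tbx}.
\end{equation}

The form $\beta(u,v):=\langle u^c,v\rangle$ is symmetric and non-degenerate, and pairs $\F\Omega_j$ with $\F\Omega_{n-j}$. The value $\beta(x_\omega\varphi,x_\nu)$ is $1$ if $\omega\cup\nu=\interval{n}$ and $|\omega\cap\nu|=1$, and is $0$ otherwise. This condition is symmetric in $\omega$ and $\nu$, so $\varphi$ is self-adjoint for $\beta$. Consequently, for $u\in\F\Omega_j$,
\begin{equation}\label{eq:perp}
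u\in\Image\varphi^a\iff\beta(u,\Ker_{n-j}\varphi^a)=0.
\end{equation}

\begin{proposition}\label{prop:ends}
Let $k\ge0$ and $n-2k\in\interval{0,p-2}$, and put $S=S^{(n-k,k)}$. The maps
\[
S\to H_k^{/0},\quad v\mapsto v+\Image_k\varphi^{p-1},\qquad\text{and}\qquad S\to H_{n-k}^{\backslash0},\quad v\mapsto v^c+\Image_{n-k}\varphi,
\]
are surjective $\F\Sn$-homomorphisms with kernel $S\cap S^\perp$. Hence $H_k^{/0}\cong D^{(n-k,k)}\cong H_{n-k}^{\backslash0}$.
\end{proposition}

\begin{proof}
By \eqref{eq:leibniz} and \eqref{eq:complement}, $S$ is killed by $\varphi$, and $S^c$ is killed by $\varphi^{n-2k+1}$ and hence by $\varphi^{p-1}$. So both maps are well-defined homomorphisms. By Lemma \ref{lem:strings} (2), the two targets are spanned respectively by the bottoms and the tops of the short strings in the appropriate degree. These lie in $S$ and in $S^c$, by Proposition \ref{prop:jordan} and \eqref{eq:complement}. So both maps are surjective, which means that
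\begin{equation}\label{eq:kernels}
\Ker_k\varphi=S+\Image_k\varphi^{p-1}\qquad\text{and}\qquad\Ker_{n-k}\varphi^{p-1}=S^c+\Image_{n-k}\varphi.
\end{equation}

Let $v\in S$. Since $v\varphi=0$ and $v^c\varphi^{p-1}=0$, self-adjointness gives $\beta(v,\Image\varphi)=0$ and $\beta(v^c,\Image\varphi^{p-1})=0$. Therefore \eqref{eq:perp} and \eqref{eq:kernels} yield
\[
v\in\Image\varphi^{p-1}\iff\beta(v,S^c)=0\qquad\text{and}\qquad v^c\in\Image\varphi\iff\beta(v^c,S)=0.
\]
Each of the two conditions on $\beta$ says that $\langle v,S\rangle=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\in\Z$. Each of the $p$-complexes $H_k^{/}$ and $H_{n-k}^{\backslash}$ is non-zero precisely when $p\ne2$, $k\ge0$ and $n-2k\in\interval{0,p-2}$. In that case
\begin{align*}
H_k^{/}&=\big(H_{n-k}^{/n-2k}\isoto\cdots\isoto H_{k+1}^{/1}\isoto H_k^{/0}\big),\\
H_{n-k}^{\backslash}&=\big(H_{n-k}^{\backslash0}\isoto H_{n-k-1}^{\backslash1}\isoto\cdots\isoto H_k^{\backslash n-2k}\big),
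\end{align*}
and every term is isomorphic to the irreducible module $D^{(n-k,k)}$. In particular $H_k^{/}\cong H_{n-k}^{\backslash}$, and the following hold for $j\in\Z$ and $a\in\interval{0,p-2}$.
\begin{enumerate}
\item $H_j^{/a}\cong D^{(n-j+a,\,j-a)}\ne0$ if $p\ne2$, $j\ge a$ and $n-2(j-a)\in\interval{a,p-2}$. Otherwise $H_j^{/a}=0$.
\item $H_j^{\backslash a}\cong D^{(j+a,\,n-j-a)}\ne0$ if $p\ne2$, $j+a\le n$ and $2(j+a)-n\in\interval{a,p-2}$. Otherwise $H_j^{\backslash a}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=n-2k$. By Proposition \ref{prop:jordan}, a short string has its bottom in degree $k$ if and only if it has its top in degree $n-k$, and it then has length $m+1$. Let $T$ be the set of tops of these strings. By Lemma \ref{lem:walks} (3), $T$ is non-empty precisely when $p\ne2$, $k\ge0$ and $m\in\interval{0,p-2}$.

Now apply Lemma \ref{lem:strings} (2). The groups $H_{k+a}^{/a}$ and $H_{n-k-a}^{\backslash a}$ vanish if $T=\emptyset$ or $a>m$. Otherwise, the classes of
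\[
(w\varphi^{m-a})_{w\in T}\qquad\text{and}\qquad(w\varphi^a)_{w\in T}
\]
are bases of these two groups respectively. Each arrow displayed in the theorem thus carries a basis to a basis, and so is an isomorphism of $\F\Sn$-modules. Proposition \ref{prop:ends} identifies one term of each complex with $D^{(n-k,k)}$. This module is then non-zero, and hence irreducible by Lemma \ref{lem:James}. Statements (1) and (2) are the cases $k=j-a$ and $k=n-j-a$.
\end{proof}

Summing over $k$ gives the first theorem of the introduction. For $p\ne2$ the sum is non-zero, since $k=\lfloor n/2\rfloor$ contributes to it.

\begin{remark}
The condition $k\ge0$, which says that $(n-k,k)$ is a partition once $n-2k\ge0$, is left implicit in \cite{CW}. It has to be imposed when $n$ is small compared with $p$, as $(n,p,k)=(1,5,-1)$ shows.
\end{remark}

\begin{theorem}\label{thm:basis}
Let $k\ge0$ and $n-2k\in\interval{0,p-2}$, and let $\tbx$ run over the $p$-standard tableaux of shape $(n-k,k)$. The classes $\bfe_\tbx+\Image_k\varphi^{p-1}$ form a basis of $H_k^{/0}$. If $p\ne2$, the classes $\bfe_\tbx+\rad S^{(n-k,k)}$ form a basis of $D^{(n-k,k)}$. If $p=2$, there are no such tableaux and both modules are zero.
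\end{theorem}

\begin{proof}
By Proposition \ref{prop:jordan}, these $\bfe_\tbx$ are non-zero multiples of the bottoms of the short strings ending in degree $k$. The first claim is therefore Lemma \ref{lem:strings} (2) with $a=0$. The others follow from Proposition \ref{prop:ends}, Lemma \ref{lem:walks} (3) and Lemma \ref{lem:James}.
\end{proof}

\begin{remark}
In particular, $\dim D^{(n-k,k)}$ is the number of $p$-standard tableaux of shape $(n-k,k)$. This two-row case of the result of Kleshchev and Mathieu \cite{Kl,Mat} is an input in \cite{CW}, whereas here it is a consequence.
\end{remark}

\begin{thebibliography}{9999}

\bibitem[BJS]{BJS} S.~Bell; P.~Jones; J.~Siemons. On modular homology in the Boolean algebra, II. {\it J. Algebra} {\bf 199}, 1998, 556--580.

\bibitem[CW]{CW} A.~Chan; W.~Wong. Irreducible representations of the symmetric groups from slash homologies of $p$-complexes. arXiv:1911.09303.

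\bibitem[Erd]{Erd} K.~Erdmann. Tensor products and dimensions of simple modules for symmetric groups. {\it Manuscripta Math.} {\bf 88}, 1995, 357--386.

\bibitem[Gr]{Gr} J.~A.~Green. The modular representation algebra of a finite group. {\it Illinois J. Math.} {\bf 6}, 1962, 607--619.

\bibitem[HM]{HM} C.~Han; P.~Monsky. Some surprising Hilbert--Kunz functions. {\it Math. Z.} {\bf 214}, 1993, 119--135.

\bibitem[Jam]{Jam} G.~D.~James. {\it The representation theory of the symmetric groups.} Lecture Notes in Mathematics 682, Springer, Berlin, 1978.

\bibitem[Jol]{Jol} L.~Jolliffe. A short proof of the rank formula for inclusion matrices using the representation theory of the symmetric group. arXiv:2009.05202.

\bibitem[JK+]{JK} F.~Jonsson Kling; S.~Lundqvist; F.~Mohammadi; M.~Orth; E.~S\'aenz-de-Cabez\'on. Gr\"obner bases, resolutions, and the Lefschetz properties for powers of a general linear form in the squarefree algebra. arXiv:2411.10209.

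\bibitem[Ker]{Ker} T.~Kerler. Resolutions of $p$-modular TQFT's and representations of symmetric groups. arXiv:math/0110006.

\bibitem[KQ]{KQ} M.~Khovanov; Y.~Qi. An approach to categorification of some small quantum groups. {\it Quantum Topol.} {\bf 6}, 2015, 185--311.

\bibitem[Kl]{Kl} A.~Kleshchev. Completely splittable representations of symmetric groups. {\it J. Algebra} {\bf 181}, 1996, 584--592.

\bibitem[Kor]{Kor} M.~Korhonen. Decomposition of exterior and symmetric squares in characteristic two. arXiv:2101.01365.

\bibitem[Mat]{Mat} O.~Mathieu. On the dimension of some modular irreducible representations of the symmetric group. {\it Lett. Math. Phys.} {\bf 38}, 1996, 23--32.

\bibitem[May]{May} W.~Mayer. A new homology theory I, II. {\it Ann. of Math.} {\bf 43}, 1942, 370--380 and 594--605.

\bibitem[MS]{MS} V.~Mnukhin; J.~Siemons. On modular homology in the Boolean algebra. {\it J. Algebra} {\bf 179}, 1996, 191--199.

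\bibitem[Sri]{Sri} M.~K.~Srinivasan. Symmetric chains, Gelfand--Tsetlin chains, and the Terwilliger algebra of the binary Hamming scheme. arXiv:1001.0280.

\bibitem[Wil]{Wil} M.~Wildon. The multistep homology of the simplex and representations of symmetric groups. arXiv:1803.00465.

\end{thebibliography}
\end{document}
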